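\documentclass[10pt,a4paper]{article}
\usepackage{amssymb,amsfonts,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\par\noindent\textbf{#1.} }{\hfill $\Box$\par\medskip}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\VV}{\mathcal{V}}

\begin{document}
\title{Fast Diffusion Limit with Rough Neumann Boundary Noise:\\ Exact Error and Range of Validity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study reaction-diffusion systems with diffusion of order $\eps^{-2}$ and a mass-conserving random boundary flux of order $\eps^{-1}$. For polynomial reactions and regular noise, Mohammed and Bl\"omker derived an effective reaction equation with an error $\eps^{1-\kappa}$ in $L^p$. We prove an error of order $\eps$ in the supremum norm, with Gaussian tails, and a central limit theorem showing that this is optimal. The results allow Lipschitz domains, $C^1$ reactions, correlated species, and noise so rough that the reaction term is not integrable. For dissipative scalar equations with spatially homogeneous noise we find the exact range of validity. For the Allen--Cahn equation, the limit holds if and only if the variance of the linear problem is integrable. Otherwise, for instance for white noise on the boundary of a planar domain, regularized solutions forget their initial condition instantly.
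\end{abstract}

\section{Introduction}

A random flux through the wall of a well-stirred reactor can change the kinetics observed inside, even if it adds no mass. To model this, let $G\subset\R^d$, $d\ge1$, be a bounded connected Lipschitz domain, and let the concentrations $u=(u_1,\dots,u_n)$ solve
\begin{equation}\label{spde}
\begin{aligned}
\partial_tu&=\eps^{-2}\A u+F(u)&&\text{in }G,\\
\eps^{-2}d_i\,\partial_\nu u_i&=\eps^{-1}\partial_tW_i&&\text{on }\partial G,\\
u(0)&=u_0 .
\end{aligned}
\end{equation}
Here $\A=\mathrm{diag}(d_1\Delta,\dots,d_n\Delta)$ with $d_i>0$, and $W$ is a Wiener process with zero mean over $\partial G$.

The solution theory for Neumann noise goes back to Da Prato and Zabczyk \cite{DZ} and Sowers \cite{So}. Cerrai and Freidlin \cite{CF} obtained the fast diffusion limit and its fluctuations for Lipschitz reactions and a flux of order one, where no new reaction terms arise. Cerrai and Paskal \cite{CP} studied the corresponding large deviations.

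The scaling \eqref{spde} is the first case of Mohammed and Bl\"omker \cite{MB}, who discovered the noise-induced reaction terms. Their Approximation Theorem I states that, outside an event of probability $C_p\eps^p$,
\begin{equation}\label{approx}
u(t,x)=b(t)+\psi(t,x)+\text{error},\qquad \|\text{error}\|_{L^p(G)}\le\eps^{1-\kappa}.
\end{equation}
Here $b$ solves an ODE $\partial_tb=\bar F(b)$, $\psi$ is a fast Ornstein--Uhlenbeck (OU) process, and $\kappa>0$ is small. They assume a polynomial $F$, independent noises $W_i$, bounds on the eigenfunctions, and several summability conditions. Analogues for noise in the bulk are in \cite{MB2,Mo}. Gaussian corrections to averaging are known for slow-fast systems with bulk noise \cite{Ce,WR}, but those results do not apply when the reaction term is singular at the boundary.

We determine the true size of the error in \eqref{approx}, and the noises for which the approximation holds. The deciding quantity is the stationary variance $\sigma(x)^2$ of $\psi$, which blows up at $\partial G$. Let $q$ be the growth exponent of $DF$ and of the even part of $F$. For a polynomial of degree $m$ we have $q=2\lfloor m/2\rfloor$, and the coefficients of $\bar F$ involve Gaussian moments up to order $q$.

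\textit{First case: finite effective reaction.} Suppose that $\int_G\sigma^q<\infty$, in the localized form of Assumption \ref{A3}. Then
\[
\PP\Big(\sup_{t\le T,\;x\in G}|\text{error}|>\lambda\eps\Big)\le Ce^{-c\lambda^2}\qquad\text{for }0<\lambda\le\eps^{-\delta},
\]
and $\text{error}/\eps$ converges in law to a Gaussian process (Theorems \ref{T1} and \ref{T2}). For spatially homogeneous noise and $q>1$ the localization is automatic. For general noise it cannot be dropped (Proposition \ref{counter}).

\textit{Second case: infinite effective reaction.} Suppose that $\int_G\sigma^q=\infty$, $n=1$ and $F'(u)\le C_0-c_0|u|^q$. Then no limiting ODE exists, because solutions with regularized noise merge at an infinite rate (Theorem \ref{T3}).

To illustrate this, take the example of \cite{MB}: $F(u)=u-u^3$ on the unit square, with noise of amplitude $\alpha_{j,k}$ in the $k$-th cosine mode of the $j$-th side. For every bounded family of amplitudes,
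\begin{equation}\label{square}
\partial_tb=(1-3C_2)b-b^3,\qquad C_2=\sum_{j=1}^4\sum_{k\ge1}\alpha_{j,k}^2\frac{\coth(\pi k)}{2\pi k},
\end{equation}
is valid with error of order $\eps$ whenever $C_2<\infty$. If $C_2=\infty$, the regularized solutions tend weakly to zero.

The proofs avoid eigenfunction expansions. We subtract the linear solution as in \cite{DD} and estimate time integrals of the reaction term by the Gaussian Poincar\'e inequality, which gains one power of $\sigma$. This inequality was used for stochastic estimates in singular SPDEs in \cite{LOTT}. The second case is a boundary counterpart of the triviality found by Hairer, Ryser and Weber \cite{HRW} for bulk white noise on the torus. See also \cite{BT}, and \cite{GH} for boundary divergences caused by bulk noise. Our argument for it rests on the maximum principle and Gaussian integration by parts.

Sections 2 and 3 fix the setting, and Section 4 states the theorems. Section 5 bounds the high modes and Section 6 contains the averaging estimates. The two cases are proved, with applications, in Sections 7 and 8. Section 9 gives the counterexamples.

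\section{Definitions and assumptions}

Put $\rho(x)=\mathrm{dist}(x,\partial G)$ and $G_\eta=\{x\in G:\rho(x)>\eta\}$. Let $P_cf=|G|^{-1}\int_Gf$ and $P_\perp=I-P_c$. We write $\|\cdot\|_\infty$ for the supremum norm on $G$, and $\|\cdot\|_p$, $p<\infty$, for the norm of $L^p(\Omega)$.

The Neumann heat kernel $p_\tau(x,y)$ of $G$ is symmetric, conservative and continuous up to the boundary. On bounded time intervals it satisfies (see \cite{GS})
\begin{equation}\label{heat}
C^{-1}\tau^{-d/2}e^{-C|x-y|^2/\tau}\le p_\tau(x,y)\le C\tau^{-d/2}e^{-c|x-y|^2/\tau}.
\end{equation}
Hence, on such intervals and for $1\le\ell\le 2$,
\begin{equation}\label{trace}
\|p_\tau(x,\cdot)\|_{L^\ell(\partial G)}\le C\tau^{-\frac d2+\frac{d-1}{2\ell}}e^{-c\rho(x)^2/\tau}.
\end{equation}
The spectral gap $\lambda_1>0$ gives $|p_\tau-|G|^{-1}|\le Ce^{-\lambda_1\tau}$ for $\tau\ge1$.

\begin{assumption}\label{A1}
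$W=Q^{1/2}B$, where $B$ is a cylindrical Wiener process on $H=L^2(\partial G;\R^n)$. The operator $Q$ is bounded, symmetric and nonnegative, and it vanishes on the constant functions $e_1,\dots,e_n$.
\end{assumption}

\begin{definition}
Let $K(\tau,x):H\to\R^n$ have the rows $K_i(\tau,x)=Q^{1/2}[p_{d_i\tau}(x,\cdot)e_i]$, and let $|K|$ be its Hilbert--Schmidt norm. Set
\[
\Sigma(x)=\int_0^\infty K(\tau,x)K(\tau,x)^*\,d\tau,\qquad \sigma(x)^2=\int_0^\infty|K(\tau,x)|^2d\tau .
\]
\end{definition}

Since $Qe_i=0$, the kernel $K$ decays exponentially for $\tau\ge1$, uniformly in $x$. By \eqref{trace}, $\sigma$ is bounded on each $G_\eta$.

\begin{assumption}\label{A2}
$F\in C^1(\R^n;\R^n)$, and for some real $q\ge1$,
\[
|DF(u)|+|F(u)+F(-u)|\le C(1+|u|^q).
\]
\end{assumption}

Every cubic polynomial satisfies this with $q=2$.

\begin{assumption}\label{A3}
There are $\Lambda<\infty$ and $0\le\theta<\frac{2q}{q+1}$ such that
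\begin{equation}\label{morrey}
\int_{G\cap B(x,r)}\sigma(y)^q\,dy\le\Lambda r^{d-\theta}\qquad\text{for all }x\in\bar G,\ 0<r\le1 .
\end{equation}
\end{assumption}

\begin{remark}\label{compare}
In terms of the Neumann eigenpairs $(\lambda_k,g_k)$,
\[
\Sigma_{ii}=\sum_{k,l\ge1}\frac{\langle Qg_ke_i,g_le_i\rangle_H}{d_i(\lambda_k+\lambda_l)}\,g_kg_l .
\]
Assumptions 2 and 4 of \cite{MB}, with the series there read as absolutely convergent, therefore make $\sigma$ bounded. This is the case $\theta=0$.
\end{remark}

\begin{definition}
For random variables $X_\eps$ we write $X_\eps=\OO(f_\eps)$ if there is $C$ such that $\|X_\eps\|_p\le Cp^Cf_\eps$ for all $p\ge2$ and $\eps\in(0,1)$.
\end{definition}

This notation is compatible with sums and products. If $X_\eps=\OO(\eps^{1/2})$ and $\delta>0$ is small enough, then
\begin{equation}\label{markov}
\|X_\eps\|_p\le C\quad\text{for }p\le\eps^{-2\delta},\qquad \PP(|X_\eps|>1)\le C\exp(-\eps^{-2\delta}).
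\end{equation}
The second bound is Markov's inequality with $p=\eps^{-2\delta}$.

\section{Rough boundary conditions}

The stochastic convolution is
\[
Z(t,x)=\eps^{-1}\int_0^tK(\eps^{-2}(t-s),x)\,dB(s).
\]
Expanding $p_\tau$ in eigenfunctions shows that it is the process $\mathcal Z^s$ of \cite{MB}. As $F(Z)$ need not be integrable over $G$, we read the mild formulation as an improper integral.

\begin{definition}\label{mild}
A mild solution of \eqref{spde} with random lifetime $t^*>0$ is a process $u(t)=e^{\eps^{-2}t\A}u_0+Z(t)+v(t)$, where $v$ is continuous on $[0,t^*)\times\bar G$ and
\[
v(t)=\lim_{\eta\to0}\int_0^te^{\eps^{-2}(t-s)\A}\big[1_{G_\eta}F(u(s))\big]\,ds .
\]
The limit is in probability, uniformly on $[0,t']\times\bar G$ for every bounded random time $t'<t^*$. The solution is maximal if $v$ is unbounded whenever $t^*<\infty$.
\end{definition}

If $F(u)$ lies in a space-time $L^r$ with $r>1+d/2$, this is the usual notion.

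\begin{definition}\label{homog}
We call the noise homogeneous in the following three situations.
\begin{enumerate}
\item[(a)] White noise: $G$ is arbitrary and $Q$ is the orthogonal projection onto the complement of the constants.
\item[(b)] $G$ is a ball and $Q$ commutes with rotations.
\item[(c)] $G=(0,1)^d$ and, for each species, the noises on the faces are independent and of the form $\sum_{k\ne0}\alpha_kB_k(t)f_k$. Here $f_k$ is the cosine basis of the face, the $B_k$ are independent Brownian motions, and the bounded sequence $\alpha_k$ may depend on the face and the species.
\end{enumerate}
\end{definition}

\begin{lemma}\label{noise}
(i) If $Q^{1/2}:H\to L^\ell(\partial G;\R^n)$ is bounded for some $2\le\ell\le\infty$, then $\sigma\le C_\alpha\rho^{-\alpha}$ for all $\alpha>(d-1)/\ell$. Assumption \ref{A3} then holds if $\ell>q(d-1)$. In particular it always holds for $d=1$.

(ii) For homogeneous noise and $q>1$, Assumption \ref{A3} is equivalent to $\sigma\in L^q(G)$. For white noise this means $q(d-1)<2$.
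\end{lemma}

\begin{proof}
(i) By duality and \eqref{trace}, $|K(\tau,x)|\le C\tau^{-\frac12-\frac{d-1}{2\ell}}e^{-c\rho^2/\tau}$ for $\tau\le1$, which gives the bound on $\sigma$. On a Lipschitz domain, $\int_{G\cap B(x,r)}\rho^{-\theta}\le Cr^{d-\theta}$ for $\theta<1$. Take $\theta=q\alpha$.

(ii) Assumption \ref{A3} clearly implies $\sigma\in L^q$. For the converse we may assume $d\ge2$.

In case (a), for $\rho^2\le\tau\le2\rho^2$ the bounds \eqref{heat} and \eqref{trace} give $|K|^2\ge c\rho^{-d-1}-C\rho^{-2}$. Thus $\sigma^2\ge c\rho^{1-d}-C$. So $\sigma\in L^q$ forces $q(d-1)<2$, and (i) applies with $\ell=2$.

In case (b), $\sigma$ is radial and bounded near the centre. The coarea formula gives \eqref{morrey} with $\theta=1$, which is admissible since $q>1$.

In case (c), write $x=(x',x_d)$ and let $p^{(1)}$ be the Neumann kernel of $(0,1)$. The face $x_d=0$ and the species $i$ contribute to $\sigma^2$ the term
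\begin{equation}\label{face}
\sigma_*^2(x)=\sum_k\alpha_k^2f_k(x')^2s_k(x_d),\qquad s_k(r)=\int_0^\infty e^{-2d_i\pi^2|k|^2\tau}p^{(1)}_{d_i\tau}(r,0)^2d\tau .
\end{equation}
With $s=\sum_k\alpha_k^2s_k$ we have $\sigma_*^2\le2^{d-1}s(x_d)$ and $\int\sigma_*^2\,dx'=s(x_d)$. Hence $\int\sigma_*^q\,dx'\ge c\,s(x_d)^{q/2}$, by Jensen's inequality if $q\ge2$ and by the pointwise bound if $q<2$. Therefore
\[
\int_{G\cap B(x,r)}\sigma_*^q\le Cr^{d-1}\int_0^1s^{q/2}\le Cr^{d-1}\int_G\sigma^q .
\]
Summing over faces and species gives \eqref{morrey} with $\theta=1$ and $\Lambda=C\int_G\sigma^q$.
\end{proof}

\section{Limiting equation and main theorems}

\subsection{First case: finite effective reaction}

Write $u=b+\psi+\text{error}$, where
\[
\psi(t)=e^{\eps^{-2}t\A}P_\perp u_0+Z(t).
\]
On the time scale $\eps^2$, the variable $\psi(t,x)$ samples the law $N(0,\Sigma(x))$. Averaging over this law and over $G$ suggests
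\begin{equation}\label{ode}
\partial_tb=\bar F(b),\quad b(0)=P_cu_0,\qquad \bar F(a)=\frac1{|G|}\int_G\E F\big(a+\Sigma(x)^{1/2}\mathcal N\big)\,dx,
\end{equation}
where $\mathcal N$ is standard normal in $\R^n$. As $\mathcal N$ is symmetric, Assumption \ref{A2} gives, for bounded $a$,
\begin{equation}\label{mean}
\big|\E F(a+\Sigma(x)^{1/2}\mathcal N)\big|\le C(1+\sigma(x)^q).
\end{equation}
So $\bar F$ is well defined and $C^1$ if $\sigma\in L^q$. For polynomials, Taylor's formula turns $\bar F$ into $F$ plus a combination of its even derivatives, as in \cite{MB}.

\begin{theorem}[Approximation]\label{T1}
Let Assumptions \ref{A1}, \ref{A2} and \ref{A3} hold, and let $u_0\in L^{p_0}(G;\R^n)$ with $p_0>d(q+1)/2$. Then \eqref{spde} has a unique maximal mild solution. If the solution $b$ of \eqref{ode} exists on $[0,T]$, then there are $c,C,\delta>0$ such that for all $\eps\in(0,1)$ and $0<\lambda\le\eps^{-\delta}$,
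\begin{equation}\label{main}
\PP\Big(t^*\le T\ \text{ or }\ \sup_{t\le T}\|u(t)-b(t)-\psi(t)\|_\infty>\lambda\eps\Big)\le Ce^{-c\lambda^2}.
\end{equation}
The constants depend on $Q$, $u_0$ and $b$ only through $\theta$, $p_0$ and upper bounds for $\Lambda$, $\|u_0\|_{L^{p_0}}$ and $\sup|b|$.
\end{theorem}

The choice $\lambda=\eps^{-\kappa}$ gives \eqref{approx} in the supremum norm, with failure probability $C\exp(-c\eps^{-2\kappa})$. The datum $P_\perp u_0$ enters the proof only through the variable $Y$ of Lemma \ref{high}. If it is random and its norm has all moments, the same proof gives \eqref{main} with an additional term $C_p\eps^p$, for every $p$.

\begin{theorem}[Fluctuations]\label{T2}
In the setting of Theorem \ref{T1}, the process $\eps^{-1}(u-b-\psi)$, set to zero on $\{t^*\le T\}$, converges in law in $C([0,T]\times\bar G;\R^n)$ as $\eps\to0$. The limit is constant in space and solves
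\begin{equation}\label{limit}
dh=D\bar F(b)h\,dt+\Gamma(b)^{1/2}d\tilde B,\qquad h(0)=0 .
\end{equation}
Here $\tilde B$ is a standard Brownian motion in $\R^n$ and, with the stationary OU-process $\zeta$ of \eqref{zeta},
\begin{equation}\label{Gamma}
\Gamma(a)=\lim_{S\to\infty}\lim_{\eta\to0}\frac1S\,\mathrm{Cov}\Big(\int_0^SP_c\big[1_{G_\eta}F(a+\zeta(s))\big]\,ds\Big).
\end{equation}
\end{theorem}

\begin{remark}\label{sharp}
Let $n=1$, $\sigma\not\equiv0$, and let $F$ be a polynomial of degree $m\ge2$, with $q=2\lfloor m/2\rfloor$. Since $F^{(q)}$ is affine, the component of $F(a+\zeta)$ in the $q$-th Wiener chaos is $F^{(q)}(a)\,{:}\zeta^q{:}/q!$. Hence
\[
\Gamma(a)\ge\frac{F^{(q)}(a)^2}{q!\,|G|^2}\int_\R\int_G\int_G\big(\E\zeta(s,x)\zeta(0,y)\big)^q\,dx\,dy\,ds .
\]
As $q$ is even, this is positive for all $a$ with at most one exception. If $b(0)$ is not exceptional, $h$ is a nonzero Gaussian process. So neither the rate $\eps$ nor the power $\lambda^2$ in \eqref{main} can be improved.
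\end{remark}

\subsection{Second case: infinite effective reaction}

Here the noise has to be regularized. A \emph{regularization} of $Q$ is a sequence $Q_N$ satisfying Assumption \ref{A1}, such that each $Q_N^{1/2}:H\to L^\infty(\partial G)$ is bounded and $Q_N\to Q$ in the weak operator topology. Galerkin truncations in a bounded eigenbasis are an example.

\begin{theorem}[Breakdown]\label{T3}
Let $n=1$, and let $F\in C^1(\R)$ have a polynomially bounded derivative with
\begin{equation}\label{diss}
F'(u)\le C_0-c_0|u|^q\qquad\text{for some }C_0,c_0>0,\ q\ge1 .
\end{equation}
Let $Q$ satisfy Assumption \ref{A1} with $\sigma\notin L^q(G)$, and let $Q_N$ be any regularization. Then the solutions $u,\tilde u$ of \eqref{spde} with the same noise $Q_N^{1/2}B$ and bounded initial values $u_0,\tilde u_0$ are global, and the following holds.

(i) For every $\mu>0$ there are $\eps_0,N_0$ such that for $\eps\le\eps_0$, $N\ge N_0$ and $t\ge0$,
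\[
\E\|u(t)-\tilde u(t)\|_\infty\le2e^{-\mu t}\|u_0-\tilde u_0\|_\infty .
\]

(ii) If $F$ is odd and $\varphi\in L^\infty((0,T)\times G)$, then $\int_0^T\!\int_G\varphi u\to0$ in $L^2(\Omega)$ as $\eps\to0$ and $N\to\infty$, with no relation required between $\eps$ and $N$.
\end{theorem}

By (i), any limit of $P_cu(t)$ with $t>0$ is independent of $u_0$. It therefore cannot be given by an ODE started from $P_cu_0$.

\begin{corollary}\label{iff}
Let $n=1$ and $q>1$. Let $F$ be odd and satisfy Assumption \ref{A2} and \eqref{diss}, for example $F(u)=u-|u|^qu$. Let the noise be homogeneous, let $Q_N\le Q$ be a regularization, and let $u_0$ be bounded. As $\eps\to0$ and $N\to\infty$:
\begin{itemize}
\item if $\sigma\in L^q$, then $\sup_{t\le T}|P_cu(t)-b(t)|\to0$ in probability, and Theorems \ref{T1} and \ref{T2} hold for $Q$ itself;
\item if $\sigma\notin L^q$, then $u\to0$ in the sense of Theorem \ref{T3}(ii).
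\end{itemize}
\end{corollary}

For noise that is not homogeneous, $\sigma\in L^q$ does not imply Theorem \ref{T1}; see Section 9. We leave open whether dissipative equations still converge in a weaker norm in that situation.

\section{Bounds for the high modes}

In Sections 5--7 we assume the hypotheses of Theorem \ref{T1} on $Q$, $F$ and $u_0$. We use the fast time $\tau=t/\eps^2$ and put $T_\eps=T/\eps^2$. We again write $B$ for $\eps^{-1}B(\eps^2\cdot)$, extended to negative times by an independent copy. Define
\begin{equation}\label{zeta}
\zeta(\tau,x)=\int_{-\infty}^\tau K(\tau-s,x)\,dB(s),\qquad z(\tau)=e^{\tau\A}(P_\perp u_0-\zeta(0)).
\end{equation}
We have $K_i(\tau+s,\cdot)=e^{d_i\tau\Delta}K_i(s,\cdot)$ and $P_cK=0$. Since $\sigma\in L^1$, the stochastic Fubini theorem gives $P_c\zeta(0)=0$ and $\psi(\eps^2\tau)=\zeta(\tau)+z(\tau)$. Set
\[
g=1+\sigma^q,\qquad V=(1+|\zeta|^2)^{q/2},\qquad\text{so that}\quad\|V(s,x)\|_p\le Cp^{q/2}g(x).
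\]
Fix, in this order, $\beta$, $\gamma$ and a large $\ell\ge4$ with
\begin{equation}\label{expo}
\begin{gathered}
\max\Big(\frac\theta{2q},\frac d{2p_0}\Big)<\beta<\frac1{q+1},\qquad0<\gamma<1-(q+1)\beta,\\
\frac d{2\ell}<q\beta-\frac\theta2,\qquad\frac{d+2}{2\ell}<\gamma .
\end{gathered}
\end{equation}
The conjugate exponent $\ell'$ then satisfies $(q+1)\beta\ell'<1$.

Let $\omega=\frac12\lambda_1\min_id_i$ and $\kappa_\alpha(\tau)=\tau^{-\alpha}e^{-\omega\tau}1_{\tau>0}$. Then $\kappa_\alpha\in L^r(\R)$ if $\alpha r<1$, and $\kappa_\alpha*\kappa_{\alpha'}=C\kappa_{\alpha+\alpha'-1}$ for $\alpha,\alpha'<1$. In particular $\kappa_{1/2+\beta}\in L^1$.

\begin{lemma}\label{kernel}
For $\tau\le1$ we have $\|e^{\tau\Delta}g\|_\infty\le C\tau^{-\theta/2}$. For all $\tau>0$ and $x\in\bar G$,
\[
\int_G\big|p_{d_i\tau}(x,y)-|G|^{-1}\big|\,g(y)\,dy\le C\kappa_{q\beta}(\tau),\qquad|K(\tau,x)|\le C\kappa_{1/2+\beta}(\tau).
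\]
\end{lemma}

\begin{proof}
Let $\tau\le1$ and $k_\tau(x)=\tau^{-d/2}e^{-c|x|^2/\tau}$ with any $c>0$. Cover $G$ by cubes of diameter $\sqrt\tau$ and apply \eqref{morrey} to each. This gives $\int_Gk_\tau(x-y)g(y)\,dy\le C\tau^{-\theta/2}$. The first two bounds follow from \eqref{heat} and, for $\tau\ge1$, from the spectral gap.

Next, average $K_i(\tau)=e^{d_i(\tau-s)\Delta}K_i(s)$ over $s\in(0,\tau/2)$. The Cauchy--Schwarz inequality in $s$ and H\"older's inequality in $y$ give
\[
|K(\tau,x)|\le C\tau^{-1/2}\int_Gk_\tau(x-y)\sigma(y)\,dy\le C\tau^{-\frac12-\frac\theta{2q}}\qquad(\tau\le1).
\]
For $\tau\ge1$ use this bound at time $1/2$, the identity $P_cK=0$ and the spectral gap.
\end{proof}

\begin{lemma}\label{high}
The stationary process $X$ and the variable $Y$ defined by
\[
X(s)=\sup_{0<\tau\le1}\tau^{q\beta}\|e^{\tau\Delta}V(s)\|_\infty,\qquad Y=\sup_{\tau>0}\frac{\|z(\tau)\|_\infty}{\kappa_\beta(\tau)}
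\]
satisfy $X(0)=\OO(1)$, $Y=\OO(1)$ and $\|X\|_{L^\ell(0,T_\eps)}=\OO(\eps^{-1/2})$. If $|f|\le V(s)$ on $G$, then
\begin{equation}\label{smooth}
\|e^{\tau\A}P_\perp f\|_\infty\le C\kappa_{q\beta}(\tau)X(s),\qquad|P_cf|\le P_cV(s)\le X(s).
\end{equation}
\end{lemma}

\begin{proof}
The norm $\|e^{\tau\Delta}V(0)\|_\infty$ decreases in $\tau$. With $\tau_j=2^{-j}$, the smoothing from $L^\ell$ to $L^\infty$ gives
\[
X(0)\le C\sum_{j\ge1}\tau_j^{q\beta-d/(2\ell)}\|e^{\tau_j\Delta}V(0)\|_{L^\ell(G)} .
\]
By Minkowski's inequality and Lemma \ref{kernel}, for $p\ge\ell$ the last factor has $L^p(\Omega)$-norm at most $Cp^{q/2}\tau_j^{-\theta/2}$. The series converges by \eqref{expo}, so $X(0)=\OO(1)$. Minkowski's inequality then gives $\|X\|_{L^\ell(0,T_\eps)}=\OO(T_\eps^{1/\ell})$.

For $\tau\le1$, Jensen's inequality gives $\|e^{\tau\A}\zeta(0)\|_\infty\le CX(0)^{1/q}\tau^{-\beta}$. Also $\|e^{\tau\A}P_\perp u_0\|_\infty\le C\tau^{-d/(2p_0)}\|u_0\|_{L^{p_0}}$. Since $P_cz=0$, the spectral gap yields $Y=\OO(1)$. Finally, \eqref{smooth} follows from the definition of $X$ and the spectral gap.
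\end{proof}

\section{Averaging over the fast OU-process}

Let $\DD$ denote the Malliavin derivative with respect to $B$. We use the Gaussian Poincar\'e inequality in the following form \cite{Pi}: there is a universal $C$ such that
\begin{equation}\label{poincare}
\|I-\E I\|_p\le C\sqrt p\,\big\|\,\|\DD I\|_{L^2(\R;H)}\big\|_p\qquad\text{for }I\in\mathbb D^{1,p},\ p\ge2 .
\end{equation}
In this section $b:[0,T]\to\R^n$ is any continuous function. Inside fast-time integrals, $b$ stands for $b(\eps^2s)$. Put
\[
\xi(s,x)=F(b+\zeta(s,x))-\E F(b+\zeta(s,x)),\qquad\mathcal Km(r)=\int\kappa_{1/2+\beta}(s-r)m(s)\,ds .
\]
Although $\xi$ is of size $\sigma^{q+1}$, its integrals are controlled by $\sigma^q$.

\begin{lemma}\label{aver}
Let $\varphi$ be a deterministic function on $(0,T_\eps)\times G$. Put $m(s)=\int_G|\varphi(s)|g$ and $\tilde m(s)=\int_G|\varphi(s)|V(s)$, extended by zero. Suppose that $m\in L^1$ and $\mathcal Km\in L^2$. Then $I_\eta=\int\!\int_{G_\eta}\varphi\,\xi_i$ converges in every $L^p(\Omega)$ as $\eta\to0$, and the limit $I$ satisfies
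\begin{equation}\label{averb}
\|I\|_p\le C\sqrt p\,\big\|\,\|\mathcal K\tilde m\|_{L^2}\big\|_p\le Cp^{(q+1)/2}\|\mathcal Km\|_{L^2}\qquad(p\ge2).
\end{equation}
\end{lemma}

\begin{proof}
Since $\sigma$ is bounded on $G_\eta$, we have $I_\eta\in\mathbb D^{1,p}$ and
\[
\DD_rI_\eta=\int_{s>r}\int_{G_\eta}\varphi(s,x)\,DF_i(b+\zeta(s,x))\,K(s-r,x)\,dx\,ds .
\]
Assumption \ref{A2} and Lemma \ref{kernel} give $|\DD_rI_\eta|\le C\mathcal K\tilde m(r)$. So \eqref{poincare} and Minkowski's inequality prove \eqref{averb} for $I_\eta$. Apply this bound to $\varphi1_{G\setminus G_\eta}$. By dominated convergence, $I_\eta$ is a Cauchy family.
\end{proof}

Define
\[
M(t)=\eps\int_0^{t/\eps^2}P_c\xi(s)\,ds,\qquad M^\perp(\tau)=\int_0^\tau e^{(\tau-s)\A}P_\perp\xi(s)\,ds
\]
as the limits of the same expressions with $1_{G_\eta}\xi$ in place of $\xi$. Also put
\[
\Theta=\eps^2\int_0^{T_\eps}(P_cV(s))^4ds .
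\]

\begin{lemma}\label{bounds}
Both limits exist in probability, uniformly in time and space. Moreover:
\begin{enumerate}
\item[(a)] $\E\Theta\le C$ and $\Theta-\E\Theta=\OO(\eps)$.
\item[(b)] For $p\ge8$,
\[
\|M(t)-M(t')\|_p\le C\sqrt p\,\|\Theta\|_p^{1/4}|t-t'|^{1/4},\qquad\Big\|\sup_{[0,T]}|M|\Big\|_p\le C\sqrt p\,\|\Theta\|_p^{1/4}.
\]
\item[(c)] $\sup_{[0,T_\eps]}\|M^\perp\|_\infty=\OO(\eps^{-1/2})$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $P_cV(s)=\OO(1)$, which bounds $\E\Theta$. The $\mathbb D^{1,p}$-norm of $V(s,x)$ is at most $C_pg(x)$. Hence $P_cV(s)\in\mathbb D^{1,p}$, and $|\DD_rP_cV(s)|\le C\kappa_{1/2+\beta}(s-r)P_cV(s)$. Young's inequality gives
\[
\|\DD\Theta\|_{L^2(\R;H)}\le C\eps^2\|(P_cV)^4\|_{L^2(0,T_\eps)}=\OO(\eps).
\]
Now apply \eqref{poincare}.

(b) Use Lemma \ref{aver} with $\varphi=\eps|G|^{-1}1_{\{t'<\eps^2s<t\}}$. The Young and Cauchy--Schwarz inequalities give $\|\mathcal K\tilde m\|_{L^2}\le C\|\tilde m\|_{L^2}\le C|t-t'|^{1/4}\Theta^{1/4}$. This proves the first bound. Dyadic chaining gives the second, since $\sum_j2^{j/p-j/4}\le C$ for $p\ge8$. With $\varphi1_{G\setminus G_\eta}$ in place of $\varphi$, the increments are bounded in $L^p(\Omega)$ by $C_p|t-t'|^{1/2}\int_{G\setminus G_\eta}g$. So chaining also gives the uniform convergence.

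(c) We use the factorization of \cite{DKZ}, first with the cutoff $1_{G_\eta}$:
\begin{align*}
M^\perp(\tau)&=\frac{\sin\pi\gamma}\pi\int_0^\tau(\tau-s)^{\gamma-1}e^{(\tau-s)\A}P_\perp\Xi(s)\,ds,\\
\Xi(s)&=\int_0^s(s-r)^{-\gamma}e^{(s-r)\A}P_\perp\xi(r)\,dr .
\end{align*}
By Lemma \ref{kernel}, each component of $\Xi(s,x)$ is an integral as in Lemma \ref{aver} with $m(r)\le C\kappa_{q\beta+\gamma}(s-r)$. Then $\mathcal Km(r)\le C\kappa_{(q+1)\beta+\gamma-1/2}(s-r)$, which is square integrable by \eqref{expo}. Thus $\Xi(s,x)=\OO(1)$ uniformly in $s,x,\eta$, and it converges as $\eta\to0$.

The operator $e^{\tau\A}P_\perp:L^\ell\to L^\infty$ has norm at most $C\kappa_{d/(2\ell)}(\tau)$, and $\kappa_{1-\gamma+d/(2\ell)}\in L^{\ell'}$ by \eqref{expo}. H\"older's inequality yields
\[
\sup_{[0,T_\eps]}\|M^\perp\|_\infty\le C\|\Xi\|_{L^\ell((0,T_\eps)\times G)}=\OO(T_\eps^{1/\ell}).
\]
The same inequality for the difference of two cutoffs gives the uniform convergence.
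\end{proof}

\begin{lemma}\label{clt}
The limit \eqref{Gamma} exists and is continuous in $a$. As $\eps\to0$, the process $M$ converges in law in $C([0,T];\R^n)$ to $\int_0^\cdot\Gamma(b)^{1/2}d\tilde B$. Moreover, $J_\eps(t)=P_cDF(b(t)+\zeta(t/\eps^2))$ is bounded in $L^2(\Omega\times(0,T))$, and
\begin{equation}\label{lln}
\int_0^t\big(J_\eps-D\bar F(b)\big)\,dt'\to0\quad\text{in }L^2(\Omega)\quad\text{for each }t\le T.
\end{equation}
\end{lemma}

\begin{proof}
We approximate by processes with a finite range of dependence. Let $\zeta_\eta(s)=\int_{s-1/\eta}^sK(s-r)\,dB(r)$, and let $\chi_\eta(a,s)$ be the centred version of $P_c[1_{G_\eta}F(a+\zeta_\eta(s))]$. Let $a$ range over a compact set containing the values of $b$. By continuity of $DF$, uniform integrability in $\Omega$, and dominated convergence in $x$ with majorant $Cg$,
\[
\delta_\eta:=\sup_a\int_G\big\|DF(a+\zeta(0,x))-1_{G_\eta}DF(a+\zeta_\eta(0,x))\big\|_2\,dx\to0\qquad(\eta\to0).
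\]
For a step function $\phi:[0,T]\to\R^n$ put
\[
I^\eps=\int_0^T\phi\cdot dM,\qquad I^\eps_\eta=\eps\int_0^{T_\eps}\phi(\eps^2s)\cdot\chi_\eta(b,s)\,ds .
\]
Apply \eqref{poincare} to their difference as in Lemma \ref{aver}, and use Young's inequality. Uniformly in $\eps$,
\begin{equation}\label{finite}
\|I^\eps-I^\eps_\eta\|_2\le C\|\phi\|_{L^2(0,T)}\Big(\delta_\eta+\int_{1/\eta}^\infty\kappa_{1/2+\beta}\Big).
\end{equation}
The process $\chi_\eta$ is stationary, has dependence range $1/\eta$, and is continuous in $a$ with values in $L^4(\Omega)$. Therefore, as $\eps\to0$,
\[
\mathrm{Var}\,I^\eps_\eta\to\int_0^T\phi\cdot\Gamma_\eta(b)\phi\,dt,\qquad\Gamma_\eta(a)=\int_{-1/\eta}^{1/\eta}\E\,\chi_\eta(a,s)\otimes\chi_\eta(a,0)\,ds .
\]
For constant $b$ and $\phi$, this and \eqref{finite} show that \eqref{Gamma} exists and that $\Gamma_\eta\to\Gamma$ locally uniformly.

Cut the integral $I^\eps_\eta$ into blocks of length $1/\eta$. It becomes $\eps$ times a sum of order $\eps^{-2}$ centred, $1$-dependent variables with bounded fourth moments. Such a sum is asymptotically normal when its variance converges \cite{Be}. Letting $\eta\to0$ in \eqref{finite} identifies the finite-dimensional limits of $M$. Tightness follows from Lemma \ref{bounds}(a),(b).

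Finally, $|J_\eps|\le CP_cV$ and $\E J_\eps=D\bar F(b)$. In $L^2(\Omega)$, $J_\eps$ is within $C\delta_\eta$ of a process with dependence range $\eps^2/\eta$. This proves \eqref{lln}.
\end{proof}

\section{Proofs of the Approximation and Fluctuation Theorems}

For bounded $a,w\in\R^n$, Assumption \ref{A2} gives
\begin{equation}\label{lip}
\begin{aligned}
|F(a+\zeta+w)-F(a+\zeta)|&\le CV|w|,\\
|F(a+\zeta+w+z)-F(a+\zeta+w)|&\le C(V|z|+|z|^{q+1}).
\end{aligned}
\end{equation}

\begin{lemma}\label{exist}
Equation \eqref{spde} has a unique maximal mild solution.
\end{lemma}

\begin{proof}
Fix $\eps$ and an arbitrary $T$, and let $a=P_cu_0$. By Lemma \ref{bounds} with $b\equiv a$, together with \eqref{mean} and Lemma \ref{kernel}, the improper integral $v_0(\tau)=\eps^2\int_0^\tau e^{(\tau-s)\A}F(a+\zeta)\,ds$ converges uniformly. Consider, path by path,
\begin{equation}\label{fix}
v(\tau)=v_0(\tau)+\eps^2\int_0^\tau e^{(\tau-s)\A}\big[F(a+\zeta+z+v)-F(a+\zeta)\big]\,ds .
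\end{equation}
For bounded $v$, by \eqref{smooth} and \eqref{lip}, both the supremum norm of the integrand and its Lipschitz constant in $v$ are at most a random constant times
\[
(1+\kappa_{q\beta}(\tau-s))(1+\kappa_\beta(s))X(s)+\kappa_{(q+1)\beta}(s).
\]
By H\"older's inequality, the integral of this over short $s$-intervals is small, uniformly in $\tau\le T_\eps$. Away from $s=\tau$ the heat kernel is bounded and continuous, and the bracket is integrable over time and space. So the integral in \eqref{fix} is continuous and is the uniform limit of its cutoff versions. Hence \eqref{fix} is equivalent to Definition \ref{mild}. The contraction principle on short intervals gives a unique solution, which continues as long as it stays bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $w(\tau)=(u-b-\psi)(\eps^2\tau)$. It is continuous and satisfies
\[
w(\tau)=\eps^2\int_0^\tau e^{(\tau-s)\A}\big[F(b+\zeta+z+w)-\bar F(b)\big]\,ds .
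\]
Let $\tau_1=T_\eps\wedge\inf\{\tau:\|w(\tau)\|_\infty\ge1\}$. By maximality, $\eps^2\tau_1<t^*$. For $\tau\le\tau_1$ we write
\begin{equation}\label{split}
w(\tau)=\eps M(\eps^2\tau)+\eps^2\int_0^\tau P_c\big[F(b+\zeta+w)-F(b+\zeta)\big]\,ds+\eps^2R(\tau),
\end{equation}
where
\begin{align*}
R(\tau)=M^\perp(\tau)&+\int_0^\tau e^{(\tau-s)\A}P_\perp\E F(b+\zeta)\,ds\\
&+\int_0^\tau e^{(\tau-s)\A}P_\perp\big[F(b+\zeta+w)-F(b+\zeta)\big]\,ds\\
&+\int_0^\tau e^{(\tau-s)\A}\big[F(b+\zeta+w+z)-F(b+\zeta+w)\big]\,ds .
\end{align*}
The first integral is bounded by a constant, by \eqref{mean} and Lemma \ref{kernel}. By \eqref{smooth} and \eqref{lip}, the other two are bounded by
\[
C\int_0^\tau\Big[\kappa_{q\beta}(\tau-s)+Y\big(1+\kappa_{q\beta}(\tau-s)\big)\kappa_\beta(s)\Big]X(s)\,ds+CY^{q+1}.
\]
Since $(q+1)\beta\ell'<1$, this is at most $C(1+Y)\|X\|_{L^\ell(0,T_\eps)}+CY^{q+1}$. Lemmas \ref{high} and \ref{bounds}(c) give
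\begin{equation}\label{rem}
R^*:=\sup_{[0,\tau_1]}\|R\|_\infty=\OO(\eps^{-1/2}).
\end{equation}

The integrand in \eqref{split} is at most $CP_cV(s)\|w(s)\|_\infty$, and $\eps^2\int_0^{T_\eps}P_cV\le\Theta$ because $V\ge1$. Gronwall's lemma yields
\[
\sup_{[0,\tau_1]}\|w\|_\infty\le\eps\Big(\sup_{[0,T]}|M|+\eps R^*\Big)e^{C\Theta}.
\]
On $\Omega^*=\{\eps R^*\le1,\ \Theta\le\E\Theta+1\}$ the right-hand side is at most $C_1\eps(\sup|M|+1)$.

By \eqref{markov}, \eqref{rem} and Lemma \ref{bounds}(a),(b), there is $\delta\in(0,1)$ such that
\[
\PP(\Omega\setminus\Omega^*)\le C\exp(-\eps^{-2\delta}),\qquad\big\|\sup|M|\big\|_p\le C\sqrt p\quad\text{for }8\le p\le\eps^{-2\delta}.
\]
It suffices to treat $\lambda_0\le\lambda\le\eps^{-\delta}$ for a large constant $\lambda_0\ge2C_1$. Markov's inequality with $p=c\lambda^2$ and small $c$ gives $\PP(\sup|M|>\lambda/(2C_1))\le e^{-c\lambda^2}$. Outside this event and on $\Omega^*$, we have $\sup_{[0,\tau_1]}\|w\|_\infty\le\lambda\eps<1$. Then $\tau_1=T_\eps$ and $t^*>T$, which proves \eqref{main}.
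\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
We work on $\{\tau_1=T_\eps\}$, whose probability tends to one. Below, $o(1)$ means convergence to zero in probability, uniformly in $t\le T$. Put $h_\eps(t)=\eps^{-1}P_cw(t/\eps^2)$. By Theorem \ref{T1}, $\eps^{-1}\sup\|w\|_\infty$ is tight. By \eqref{split} and \eqref{rem}, $\eps^{-1}\|P_\perp w\|_\infty=o(1)$. It remains to find the limit of $h_\eps$.

We linearize the integrand in \eqref{split} and divide by $\eps$. When $\sup\|w\|_\infty\le\sqrt\eps$, the resulting error is at most
\[
\eps^{-1}\sup\|w\|_\infty\cdot\eps^2\int_0^{T_\eps}P_c\sup_{|a|\le\sqrt\eps}\big|DF(b+\zeta+a)-DF(b+\zeta)\big|\,ds .
\]
The mean of the second factor tends to zero, by stationarity and dominated convergence. Replacing $w$ by $P_cw$ in the linear term costs at most $C\Theta\eps^{-1}\sup\|P_\perp w\|_\infty$. Thus
\[
h_\eps(t)=M(t)+\int_0^tJ_\eps h_\eps\,dt'+o(1).
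\]
As $\|J_\eps\|_{L^2(0,T)}$ and $\sup|h_\eps|$ are tight, so is the H\"older-$\frac12$ norm of the integral. Hence $h_\eps$ is tight in $C([0,T];\R^n)$. Freeze $h_\eps$ on a fixed partition, apply \eqref{lln}, and let the mesh tend to zero. This gives $\int_0^t(J_\eps-D\bar F(b))h_\eps\,dt'=o(1)$, so
\[
h_\eps(t)=M(t)+\int_0^tD\bar F(b)h_\eps\,dt'+o(1).
\]
The solution of this linear equation depends continuously on the forcing. Lemma \ref{clt} now gives \eqref{limit}.
\end{proof}

\subsection{Applications of the Approximation Theorem}

Let $G=(0,1)^2$, with noise as in Definition \ref{homog}(c).

\subsubsection{Physical application (Allen--Cahn equation)}

Let $F(u)=u-u^3$ and $d_1=1$, so that $q=2$. Then $\bar F(b)=(1-3C_2)b-b^3$ with $C_2=\int_G\sigma^2$. In \eqref{face},
\[
\int_0^1s_k(r)\,dr=\sum_{l\in\mathbb Z}\frac1{2\pi^2(k^2+l^2)}=\frac{\coth(\pi k)}{2\pi k},
\]
which gives \eqref{square}. By Lemma \ref{noise}, Theorems \ref{T1} and \ref{T2} apply whenever $\sum_{j,k}\alpha_{j,k}^2/k<\infty$. By Remark \ref{sharp}, the error is exactly of order $\eps$ if $C_2>0$ and $b(0)\ne0$.

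This includes the amplitudes $|\alpha_{j,k}|\le Ck^{-\mu}$, $\mu>0$, for which the limit is stated in \cite{MB}, with a different expression for $C_2$. Since $s_k(r)\to\infty$ as $r\to0$, the function $\sigma$ is unbounded for every nonzero noise of this type. So these examples lie outside the bounded case of Remark \ref{compare}.

The constants in \eqref{main} depend on the noise only through a bound on $C_2$. For instance, let $\alpha_{j,k}^2=\alpha^2/\log N$ for $k\le N$, and $\alpha_{j,k}=0$ otherwise. As $N\to\infty$, the process $Z$ vanishes in the interior, while $C_2\to2\alpha^2/\pi$. In every joint limit $\eps\to0$, $N\to\infty$, the average therefore follows $\partial_tb=(1-6\alpha^2/\pi)b-b^3$. This parallels the weak-noise damping in \cite{HRW}.

\subsubsection{Chemical application}

For cubic autocatalysis, $F(u)=\varrho\,u_1u_2^2\,(-1,1)$ and again $q=2$. The theorems apply if the amplitudes of both species satisfy $\sum\alpha_{j,k}^2/k<\infty$, and the two noises may be correlated. With $C_{ij}=P_c\Sigma_{ij}$, the limit is
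\[
\partial_tb_2=-\partial_tb_1=\varrho\,\big(b_1b_2^2+C_{22}b_1+2C_{12}b_2\big).
\]
The last term is absent for independent noises.

\section{Proof of the Breakdown Theorem}

After rescaling $\eps$ and $Q$ by constants we may assume $d_1=1$. We use the fast time, write $U(\tau)=u(\eps^2\tau)$, and also regard $Z$ as a function of $\tau$. By the uniform boundedness principle, $\sup_N\|Q_N\|<\infty$. By Lemma \ref{noise}(i), for each $N$ the process $Z$ lies in every space-time $L^r$, $r<\infty$, on bounded time intervals. Lemma \ref{exist} applies with a larger exponent in place of $q$, and gives a local solution.

We use the maximum principle in the following form. Let $\VV\ge0$ and $f_0$ lie in every $L^r$, and let the flux $f$ and the initial value be bounded. Then
\begin{equation}\label{linear}
(\partial_\tau-\Delta+\VV)\Psi=f_0,\qquad\partial_\nu\Psi=f
\end{equation}
has a unique bounded mild solution. It depends continuously on $\VV\in L^r$ for $r>1+d/2$, and it is nonnegative if the data are. For bounded $\VV$, positivity follows by Picard iteration around $\Delta-\sup\VV$; the general case follows by truncation. In particular, $|\Psi|$ is dominated by the solution with $\VV=0$ and the absolute values of the data. A potential bounded from below is handled by an exponential factor.

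The function $U-Z$ solves such a problem with source $\eps^2F(Z)$ and a potential at least $-\eps^2C_0$. So $U$ is global, and $U-Z$ has all moments. The same argument applies to difference quotients of $U$ under bounded perturbations of the initial value or of the flux. They are bounded by deterministic constants and converge to the solution of the linearized problem.

From now on let
\[
\VV=\eps^2(C_0-F'(U))\ge c_0\eps^2|U|^q .
\]
Let $\phi_s(\tau)$, $\tau\ge s$, solve \eqref{linear} with $f_0=f=0$ and $\phi_s(s)=1$. Then $0\le\phi_s\le1$.

The idea of the next lemma is this. If $\VV$ absorbed little mass, the noise would reach the interior undamped. Then $U$ would be as spread out as $Z$, and $\VV$ would be large after all.

\begin{lemma}\label{absorb}
For every $\mu'>0$ there are $\eps_0,N_0$ such that for $\eps\le\eps_0$, $N\ge N_0$, all bounded $u_0$ and all $s\ge0$,
\[
\E\big[\,\|\phi_s(s+3)\|_\infty\,\big|\,\mathcal F_s\big]\le1-3\mu'\eps^2,
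\]
where $(\mathcal F_s)$ is the filtration of $B$.
\end{lemma}

\begin{proof}
Shift $s$ to $0$, write $\phi=\phi_s$, and let $\E$ and $\PP$ be conditional on the past. Put
\[
\mathcal E=\int_0^2\!\int_G\VV\phi,\qquad m(\tau,x)=\E\big(1-\phi(\tau,x)\big).
\]
We have $1-\phi(\tau)=\int_0^\tau e^{(\tau-r)\Delta}(\VV\phi)\,dr$. With $c_1=\inf_{1\le r\le3}\inf p_r>0$, this gives
\begin{equation}\label{mass}
\|\phi(3)\|_\infty\le1-c_1\mathcal E,\qquad\int_Gm(\tau,x)\,dx\le\E\mathcal E\quad(\tau\le2).
\end{equation}
So it suffices to show that $\E\mathcal E\ge\mu_1\eps^2$, where $\mu_1=3\mu'/c_1$.

\emph{Step 1: response to the noise.} Fix $\eta>0$ and $(\tau,x)\in[1,2]\times G_\eta$. Constants $C_\eta$ do not depend on $\eps$, $N$, $\tau$, $x$ or the past. Let $K_N$ be the kernel of $Q_N$, and put
\[
\varsigma^2=\varsigma_N(x)^2=\int_0^1|K_N(r,x)|^2dr,\qquad j(r)=e^{-\eps^2C_0(\tau-r)}K_N(\tau-r,x)1_{(\tau-1,\tau)}(r).
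\]
Then $\|j\|_{L^2(\R;H)}\le\varsigma\le C_\eta$. Shifting $B$ in the direction $\int j$ adds the bounded flux $Q_N^{1/2}j$. Multiply the linearized equation by $e^{\eps^2C_0(\tau-r)}$. We find that the derivative of $U(\tau,x)$ in this direction is $\Psi(\tau,x)$, where $\Psi$ solves \eqref{linear} with zero initial value, $f_0=0$ and
\[
f(r)=Q_N^{1/2}K_N(\tau-r,x)1_{(\tau-1,\tau)}(r).
\]
Here $\|f(r)\|_{L^2(\partial G)}\le C_\eta$. The corresponding solution $\Psi^0$ for $\VV=0$ has $\Psi^0(\tau,x)=\varsigma^2$.

For $L>0$ split $f=f1_{|f|\le L}+f1_{|f|>L}$, and accordingly $\Psi=\Psi_1+\Psi_2$ and $\Psi^0=\Psi^0_1+\Psi^0_2$. By \eqref{trace}, $|\Psi_1^0|\le CL$. The functions $CL(1-\phi)\pm(\Psi_1^0-\Psi_1)$ solve \eqref{linear} with zero initial value, zero flux and source $\VV(CL\pm\Psi_1^0)\ge0$. Hence $|\Psi_1-\Psi_1^0|\le CL(1-\phi)$.

The second flux has $L^1(\partial G)$-norm at most $C_\eta/L$. Since $x\in G_\eta$, we get $|\Psi_2|+|\Psi_2^0|\le C_\eta/L$ at $(\tau,x)$. Taking expectations and optimizing in $L$,
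\begin{equation}\label{response}
\E|\Psi(\tau,x)-\varsigma^2|\le C_\eta\,m(\tau,x)^{1/2}.
\end{equation}

\emph{Step 2: the law of $U(\tau,x)$ is spread out.} Suppose $\varsigma\ge1$. Choose $\chi\in C^1(\R)$ with $|\chi|\le\varsigma/2$, $0\le\chi'\le1$, and $\chi'=1$ on $[-\varsigma/4,\varsigma/4]$. Differentiating the Cameron--Martin formula gives, at $(\tau,x)$,
\[
\E[\chi'(U)\Psi]=\E\Big[\chi(U)\int\langle j,dB\rangle\Big]\le\frac{\varsigma^2}2 .
\]
This holds conditionally on the past because $j$ is supported in the future. With \eqref{response} we obtain $\PP(|U|\le\varsigma/4)\le\E\chi'(U)\le\frac12+C_\eta m^{1/2}$. Since $\E[|U|^q\phi]\ge(\varsigma/4)^q\big(\PP(|U|>\varsigma/4)-m\big)$, it follows that
\[
\E[|U|^q\phi]\ge\tfrac12\,4^{-q}(\varsigma^q-1)-C_\eta m^{1/2}.
\]
For $\varsigma<1$ this inequality is trivial.

\emph{Step 3: conclusion.} Integrate over $[1,2]\times G_\eta$ and use \eqref{mass}:
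\[
\E\mathcal E\ge\eps^2\Big(\frac{c_0}{2\cdot4^q}\int_{G_\eta}(\varsigma_N^q-1)\,dx-C_\eta(\E\mathcal E)^{1/2}\Big).
\]
By dominated convergence, $\varsigma_N^2\to\int_0^1|K|^2dr\ge\sigma^2-C$, pointwise and boundedly on $G_\eta$. Since $\sigma\notin L^q$, we can choose $\eta$ and then $N_0$ so that the first term in the bracket exceeds $2\mu_1$ for $N\ge N_0$. If $\E\mathcal E<\mu_1\eps^2$, we would get $\mu_1>2\mu_1-C_\eta\mu_1^{1/2}\eps$. This is false for small $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
(i) The maximum principle gives $\phi_s(\tau)\le\|\phi_s(s')\|_\infty\,\phi_{s'}(\tau)$ for $s\le s'\le\tau$. Iterate Lemma \ref{absorb} with $\mu'=\mu+C_0$. For small $\eps$,
\begin{equation}\label{contract}
e^{\eps^2C_0(\tau-s)}\,\E\|\phi_s(\tau)\|_\infty\le2e^{-\mu\eps^2(\tau-s)}.
\end{equation}
The derivative of $U(\tau)$ with respect to the initial value, in the direction $\tilde u_0-u_0$, is bounded by $e^{\eps^2C_0\tau}\phi_0(\tau)\|\tilde u_0-u_0\|_\infty$. Integrate along the segment from $u_0$ to $\tilde u_0$ and use \eqref{contract}.

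(ii) Let $I=\int_0^T\!\int_G\varphi u$. The solution started from $0$ is symmetric in law, so (i) gives $|\E I|\le C/\mu$. For the variance, let $\Pi$ solve, path by path,
\[
-\partial_s\Pi=\Delta\Pi+\eps^2F'(U)\Pi+\eps^2\varphi(\eps^2s),\qquad\partial_\nu\Pi=0,\qquad\Pi(T_\eps)=0 .
\]
The maximum principle gives $\|\Pi(s)\|_\infty\le C$. Testing with $\phi_s$ and using \eqref{contract},
\[
\E\|\Pi(s)\|_{L^1(G)}\le C\eps^2\int_s^{T_\eps}e^{\eps^2C_0(\tau-s)}\,\E\|\phi_s(\tau)\|_\infty\,d\tau\le C/\mu .
\]
By duality, the derivative of $I$ in a bounded direction $j$ equals $\int\langle Q_N^{1/2}\Pi(s),j(s)\rangle_H\,ds$. Since $Q_N1=0$, the trace and Poincar\'e inequalities on $G$ give $\|Q_N^{1/2}\Pi\|_H\le C\|\nabla\Pi\|_{L^2(G)}$. We apply the Gaussian Poincar\'e inequality in an orthonormal basis of bounded directions, and then the energy estimate for $\Pi$:
\[
\mathrm{Var}\,I\le C\,\E\int_0^{T_\eps}\|\nabla\Pi\|_{L^2(G)}^2ds\le C\eps^2\,\E\int_0^{T_\eps}\!\int_G(\Pi^2+|\Pi|)\le C/\mu .
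\]
The constants do not depend on $\mu$, which is arbitrary.
\end{proof}

\begin{proof}[Proof of Corollary \ref{iff}]
The second case is Theorem \ref{T3}. In the first case, Lemma \ref{noise} gives Assumption \ref{A3} for $Q$. Since $Q_N\le Q$, it holds for all $Q_N$ with the same constants. By dominated convergence, $\Sigma_N\to\Sigma$ pointwise and $\bar F_N\to\bar F$ locally uniformly. As $\bar F_N'\le C_0$, the solutions $b_N$ of \eqref{ode} are global and converge to $b$ uniformly on $[0,T]$. Now apply Theorem \ref{T1}, whose constants do not depend on $N$, and use $P_c\psi=0$.
\end{proof}

\subsection{Application of the Breakdown Theorem}

For the Allen--Cahn equation on the square, the fast diffusion limit holds if and only if $\sum_{j,k}\alpha_{j,k}^2/k<\infty$. For example, $\alpha_{j,k}^2=(\log(k+1))^{-\mu}$ is admissible exactly when $\mu>1$.

For white noise on any Lipschitz domain and $F(u)=u-|u|^qu$ with $q>1$, the limit holds if and only if $q(d-1)<2$. The planar Allen--Cahn equation lies exactly at the threshold, and the limit fails there.

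\section{Optimality of the local condition}

Let $G=(0,1)^3$, $n=d_1=1$ and $u_0=0$, and fix $\eps$. Let $x_0$ be the centre of a face, and take
\[
W(t,y)=\big(|y-x_0|^{-\alpha}-c_\alpha\big)B_1(t),\qquad\tfrac23<\alpha<\tfrac34,
\]
where $B_1$ is a Brownian motion and $c_\alpha$ makes the mean over $\partial G$ zero. Assumption \ref{A1} holds.

\begin{proposition}\label{counter}
Here $\sigma\in L^4(G)$, and \eqref{morrey} holds with $q=2$ for every $\theta>2\alpha$. Nevertheless:

(i) For $F(u)=u-u^3$ there is no mild solution in the sense of Definition \ref{mild}.

(ii) For $F(u)=u^4$, almost surely there is no $t_0>0$ for which the first equation of \eqref{spde} has a distributional solution $u\in L^4_{\rm loc}((0,t_0)\times G)$ with $u\ge Z$.
\end{proposition}

Since $2\alpha$ can be arbitrarily close to $4/3=2q/(q+1)$, part (i) shows that the bound on $\theta$ in Theorem \ref{T1} cannot be raised for cubic reactions. In (ii) we have $q=4$, and $\bar F$ is finite. The inequality $u\ge Z$ follows from the mild formulation because $F\ge0$, whether or not $u-Z$ is bounded.

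\medskip
\begin{proof}
We use the fast time and identify $K(\tau,x)$ with the number $\int_{\partial G}p_\tau(x,y)(|y-x_0|^{-\alpha}-c_\alpha)\,dy$. Split the integral at $|y-x_0|=|x-x_0|/2$. By \eqref{heat}, $|K|\le C\tau^{-1/2}e^{-c\rho^2/\tau}|x-x_0|^{-\alpha}$ for $\tau\le1$. Hence
\[
\sigma(x)^2\le C|x-x_0|^{-2\alpha}\log(2/\rho(x)),
\]
and both claims on $\sigma$ follow from H\"older's inequality. The lower bound in \eqref{heat} gives, for small $r$,
\begin{equation}\label{lower}
K(\tau,x)\ge cr^{-1-\alpha}\qquad\text{if }r^2/2\le\tau\le2r^2,\ |x-x_0|\le2r .
\end{equation}
Let $\chi\not\equiv0$ be smooth with $0\le\chi\le1$ and compact support in $(1,2)\times B(e,\frac12)$, where $e$ is the inner normal at $x_0$. Put
\[
\varphi_r(\tau,x)=\chi\big(\tau/r^2,(x-x_0)/r\big)^4,\qquad\langle f\rangle_r=r^{-5}\int\!\!\int\varphi_rf .
\]
Keep only the noise during $[0,r^2/2]$ in the It\^o isometry and use \eqref{lower}. This gives $\E Z^2\ge cr^{-2\alpha}$ on the support of $\varphi_r$, and
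\begin{equation}\label{var}
\|\langle Z\rangle_r\|_2\ge cr^{-\alpha},\qquad\|\langle Z\,\E Z^2\rangle_r\|_2\ge cr^{-3\alpha}.
\end{equation}

(i) For a mild solution, $v=U-Z$ is bounded for small times and solves $(\partial_\tau-\Delta)v=\eps^2F(Z+v)$ in the interior. Testing with $\varphi_r$ shows that $r^2\langle F(Z+v)\rangle_r$ stays bounded as $r\to0$. Moreover $|F(Z+v)+Z^3|\le C(1+Z^2)$ with a random $C$, and $\E\langle Z^2\rangle_r\le Cr^{-2\alpha}|\log r|$. Since $3\alpha>2$, we get $r^{3\alpha}\langle Z^3\rangle_r\to0$ in probability. On a finite sum of Wiener chaoses, this implies convergence in $L^2(\Omega)$. But the first chaos component of $\langle Z^3\rangle_r$ is $3\langle Z\,\E Z^2\rangle_r$, which contradicts \eqref{var}.

(ii) We have $|\partial_\tau\varphi_r|+|\Delta\varphi_r|\le Cr^{-2}\varphi_r^{1/4}$. Testing the equation with $\varphi_r$ gives $\eps^2\langle U^4\rangle_r\le Cr^{-2}\langle U^4\rangle_r^{1/4}$. So if a solution exists, then for all small $r$,
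\[
\langle Z\rangle_r\le\langle U\rangle_r\le C\langle U^4\rangle_r^{1/4}\le C(\eps r)^{-2/3},
\]
with a deterministic $C$. By \eqref{var} and $\alpha>2/3$, the centred Gaussian variable $\langle Z\rangle_r$ violates this bound with probability tending to $1/2$. With probability at least $1/2$ it therefore does so for infinitely many $r=2^{-k}$. By Blumenthal's zero-one law, this probability is one.
\end{proof}

\end{document}
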